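\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[a4paper,total={16cm,23.5cm},top=3cm,left=2.5cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem*{mt}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}
\newtheorem*{clm}{Claim}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ale}{\lesssim}
\newcommand{\ann}{\mathrm{ann}}
\newcommand{\bdn}{\mathrm{bdn}}
\newcommand{\Q}{\mathbb Q}

\begin{document}
\title[A short proof of the Dobrowolski--Wagner theorem]{A short proof of the Dobrowolski--Wagner theorem on $\omega$-categorical groups and rings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{finite burden, $\omega$-categorical, bilinear quasi-form, group, ring}
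\subjclass[2020]{03C45, 03C35, 03C60}

\begin{abstract}
We give a short proof of the theorem of Dobrowolski and Wagner that $\omega$-categorical bilinear quasi-forms of finite burden are virtually almost trivial, and of its consequences for groups and rings.
\end{abstract}
\maketitle

\section{Introduction}
A complete theory in a countable language is \emph{$\omega$-categorical} if all its countable models are isomorphic. A group or ring with such a theory is locally finite, and one expects it to be close to an abelian group, or to a ring with zero multiplication, as soon as the theory carries a well-behaved rank. Dobrowolski and Wagner \cite{DW} confirmed this for burden. They showed that an $\omega$-categorical group of finite burden is \emph{virtually finite-by-abelian} (some subgroup of finite index has finite derived subgroup), and that an $\omega$-categorical ring of finite burden is \emph{virtually finite-by-null} (some subring of finite index has zero multiplication modulo a finite ideal). Both results rest on the following, whose terms are recalled in Sections \ref{s:burden} and \ref{s:grids}.

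\begin{mt}[Dobrowolski--Wagner]
In an $\omega$-categorical theory, every definable bilinear quasi-form $\lambda:G\times H\to K$ between abelian groups of finite burden is virtually almost trivial. It is trivial if $G$ and $H$ are connected.
\end{mt}

We shall give a new proof. A counterexample yields two mutually indiscernible sequences, one in $G$ and one in $H$, such that $\lambda$ is non-zero on every pair of differences. Take the burden of $K$ minimal. Then for one of the two sequences, each subgroup of $K$ definable over it contains either all of these values or none. Over a finite part of that sequence there is a smallest subgroup $P$ of the first kind and a largest subgroup $Q$ of the second. The endomorphisms of $(P+Q)/Q$ definable over the same parameters form a finite field, and we find in it $n+1$ distinct $n$-th roots of unity.

Beyond basic model theory, the argument uses only Neumann's covering lemma and Wedderburn's theorem. It does not need $G$ and $H$ to be abelian, which shortens the application to groups.

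\subsubsection*{History of results}
Stable $\omega$-categorical groups and rings are virtually nilpotent, by work of Felgner \cite{Fe}, Baldwin and Rose \cite{BR}, and Baur, Cherlin and Macintyre \cite{BCM}; the last paper also shows that superstable ones are virtually abelian, respectively virtually null. Virtual nilpotency was extended to groups without the strict order property by Macpherson \cite{Ma}, to NIP rings by Krupi\'nski \cite{Kr}, and to dp-minimal groups by Kaplan, Levi and Simon \cite{KLS}. Evans and Wagner \cite{EW} proved that supersimple $\omega$-categorical groups are virtually finite-by-abelian.

The only earlier proof of the Main Theorem known to us is that of \cite{DW}, which Invitti \cite{In} has adapted to finite-dimensional theories. It constructs a ring of quasi-endomorphisms, proves a Fitting decomposition for them, and then compares the kernels and images of many additive relations along a principal subgroup-generic sequence, by induction on a sum of three ranks. None of these steps is needed here. We do keep several ideas from \cite{DW}: incomparable subgroups make the burden drop; differences of indiscernibles take care of finite indices; two maps $\lambda(a,\cdot)$ can be compared through an additive relation; and Wedderburn's theorem applies to definable endomorphisms, as it does already in \cite{BCM}. The new ingredients are the dichotomy between the two sequences (Claims \ref{c:mixed} to \ref{c:all} below) and the use of the section $(P+Q)/Q$.

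Section \ref{s:burden} contains two lemmas on burden. In Section \ref{s:grids} we reduce the Main Theorem to the non-existence of a configuration called a grid, and in Section \ref{s:vat} we rule out grids. Section \ref{s:groups} deduces the theorems on groups and rings, and Section \ref{s:remarks} records two variations.

\section{Burden}\label{s:burden}
We work in a monster model of an $\omega$-categorical theory. Definable sets may be imaginary and may involve parameters. We use the Ryll-Nardzewski theorem freely in the following form. If $D$ is definable over a finite set $C$, then $D$ has only finitely many $C$-definable subsets, and every subset of $D$ invariant under the automorphisms fixing $C$ is among them. In particular a $C$-invariant function $D\to\omega$ is bounded, and definable groups are locally finite.

\begin{definition}
An \emph{inp-pattern of depth $n$} in a definable set $D$ is an array $\langle D_{i,j}:i<n,\ j<\omega\rangle$ of subsets of $D$ such that each row $\langle D_{i,j}:j<\omega\rangle$ is uniformly definable and $k$-inconsistent for some $k$, while $\bigcap_{i<n}D_{i,\eta(i)}\neq\emptyset$ for all $\eta:n\to\omega$. If the depths of such patterns are bounded, then $D$ has \emph{finite burden}, and $\bdn(D)$ is the greatest depth.
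\end{definition}

Burden cannot increase on passing to a definable subset, a definable image or a reduct. For subgroups $X,Y$ of a group, write $X\ale Y$ if $X\cap Y$ has finite index in $X$. The next two lemmas are essentially known; see \cite{CKS} and \cite{DW}.

\begin{lemma}\label{l:drop}
Let $G$ be a definable group of finite burden, and $H,N$ definable subgroups with $N$ normal. If $N\not\ale H$, then $\bdn(HN/N)<\bdn(G)$.
\end{lemma}
\begin{proof}
Pull an inp-pattern in $HN/N$ back to $HN$, and add a row of infinitely many distinct cosets $nH$ with $n\in N$. Each of these meets every coset of $N$ in $HN$, so we obtain a deeper inp-pattern in $G$.
\end{proof}

\begin{lemma}\label{l:chain}
Let $N_0,\dots,N_d$ be definable normal subgroups of a definable group of burden at most $d$. Then
\begin{enumerate}
\item $N_k\ale\prod_{\ell\ne k}N_\ell$ for some $k$;
\item $\bigcap_{\ell\ne k}N_\ell\ale N_k$ for some $k$.
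\end{enumerate}
\end{lemma}
\begin{proof}
We prove (1) by induction on $d$. If it fails, put $H=N_0\cdots N_{d-1}$. Then $\bdn(HN_d/N_d)<d$ by Lemma \ref{l:drop}. So $d>0$, and the images of $N_0,\dots,N_{d-1}$ in $HN_d/N_d$ contradict the inductive hypothesis. For (2), apply (1) to the groups $M_k=\bigcap_{\ell\ne k}N_\ell$, noting that $\prod_{\ell\ne k}M_\ell\le N_k$.
\end{proof}

\section{Bilinear quasi-forms and grids}\label{s:grids}
In this section and the next, $G$ and $H$ are definable groups, written multiplicatively, and $K$ is a definable abelian group, written additively.

\begin{definition}
A \emph{partial bilinear map} is a partial function $\lambda:G\times H\to K$ such that each $\lambda_g=\lambda(g,\cdot)$ is a homomorphism defined on a subgroup of $H$, and each $\lambda(\cdot,h)$ is a homomorphism defined on a subgroup of $G$. We denote the kernels by $\ann(g)\le H$ and $\ann(h)\le G$, and write $\lambda_g[B]$ for the image of those elements of $B\le H$ on which $\lambda_g$ is defined.

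If all the domains have finite index, $\lambda$ is a \emph{bilinear quasi-form}. It is \emph{virtually almost trivial} if there are subgroups $G_0\le G$ and $H_0\le H$ of finite index such that the values of $\lambda$ on $G_0\times H_0$ generate a finite group.
\end{definition}

For a sequence $\langle x_i:i\in I\rangle$ in a group, put $x_{ii'}=x_i^{-1}x_{i'}$. Thus $x_{ii'}x_{i'i''}=x_{ii''}$.

\begin{definition}
A \emph{grid} for a partial bilinear map $\lambda$ is a pair of infinite sequences $\langle x_i:i\in I\rangle$ in $G$ and $\langle y_j:j\in J\rangle$ in $H$ such that $\lambda(x_{ii'},y_{jj'})$ is defined and non-zero whenever $i\ne i'$ in $I$ and $j\ne j'$ in $J$. These values are the \emph{entries over $I\times J$}.
\end{definition}

The following lemma condenses \cite[Section 5]{DW}, which in turn adapts an argument of Hempel \cite{He}. We need Neumann's lemma \cite{Ne}: no group is a finite union of cosets of subgroups of infinite index.

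\begin{lemma}\label{l:grid}
Suppose the definable bilinear quasi-form $\lambda:G\times H\to K$ has no grid. Then
$$\tilde G=\{g\in G:H\ale\ann(g)\}\qquad\mbox{and}\qquad\tilde H=\{h\in H:G\ale\ann(h)\}$$
are definable subgroups of finite index, and the values of $\lambda$ on $\tilde G\times\tilde H$ generate a finite group.
\end{lemma}
\begin{proof}
As $\ann(g^{-1}g')\ge\ann(g)\cap\ann(g')$, the set $\tilde G$ is a subgroup, and likewise $\tilde H$. By $\omega$-categoricity both are definable, and there is a bound $n$ on the indices of $\ann(g)$ and $\ann(h)$ for $g\in\tilde G$ and $h\in\tilde H$.

Suppose $\tilde G$ has infinite index. Given $r<\omega$, take $x_0,\dots,x_r$ in distinct left cosets of $\tilde G$, and let $D$ be the intersection of the domains of the maps $\lambda_{x_{ii'}}$. Then $D$ has finite index in $H$, so $D\cap\ann(x_{ii'})$ has infinite index in $D$ for $i\ne i'$. By Neumann's lemma we can choose $y_0,\dots,y_r\in D$ successively, with $y_{j'}\notin y_j\,\ann(x_{ii'})$ whenever $j<j'$ and $i\ne i'$. Compactness now gives a grid. Hence $\tilde G$ has finite index, and by symmetry so does $\tilde H$.

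For $g\in\tilde G$ the group $E_g=\lambda_g[\tilde H]$ has order at most $n$, say $E_g=\{\lambda(g,h_k):k<n\}$ with $h_k\in\tilde H$. Then $E_{g'}\ge E_g$ for all $g'$ in $g\,(\tilde G\cap\bigcap_{k<n}\ann(h_k))$, a coset of a subgroup of index at most $n^n$ in $\tilde G$. Consider the groups $E_g$ that are maximal under inclusion. Distinct ones give disjoint cosets, so there are at most $n^n$ of them. Their sum is finite and contains every $E_g$.
\end{proof}

\section{Virtual almost triviality}\label{s:vat}

\begin{theorem}\label{t:nogrid}
If $G$, $H$ and $K$ have finite burden, then no definable partial bilinear map $\lambda:G\times H\to K$ has a grid.
\end{theorem}
\begin{proof}
Keeping $G$ and $H$ fixed, take a counterexample with $\bdn(K)$ minimal, and add the parameters defining it to the language. By Ramsey's theorem and compactness there is a grid $\langle x_i:i\in\Q\rangle$, $\langle y_j:j\in\Q\rangle$ in which each sequence is indiscernible over the other. By an \emph{interval} we mean a non-empty open interval of $\Q$.

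\begin{claim}\label{c:basic}
Let $X,Y\le K$ be definable, and let $I,J$ be intervals.
\begin{enumerate}
\item Suppose $X\ale Y$, and fix $i\ne i'$. If $\lambda(x_{ii'},y_{jj'})\in X$ for all $j,j'\in J$, then $\lambda(x_{ii'},y_{jj'})\in Y$ for some distinct $j,j'\in J$.
\item If all entries over $I\times J$ lie in $(X+Y)\setminus Y$, then $Y\ale X$.
\end{enumerate}
\end{claim}
\begin{proof}[Proof of Claim]
(1) Fix $\ell\in J$. There are distinct $j,j'\in J$ such that $\lambda(x_{ii'},y_{\ell j})$ and $\lambda(x_{ii'},y_{\ell j'})$ are congruent modulo $X\cap Y$. Their difference is $\lambda(x_{ii'},y_{jj'})$.

(2) Restrict $\lambda$ to the pairs with value in $X+Y$, and reduce modulo $Y$. This is a definable partial bilinear map to $(X+Y)/Y$, with a grid indexed by $I$ and $J$. So $\bdn((X+Y)/Y)\ge\bdn(K)$ by minimality, and $Y\ale X$ by Lemma \ref{l:drop}.
\end{proof}

Call a set \emph{$x$-definable} if it is definable over $\{x_i:i\in F\}$ for some finite $F\subset\Q$. Such an $F$ is a \emph{support}, and the maximal intervals disjoint from $F$ are its \emph{gaps}. Put
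$$b=y_{01}\qquad\mbox{and}\qquad c_{ii'}=\lambda(x_{ii'},b),$$
so that $c_{ii'}+c_{i'i''}=c_{ii''}$. Let $X\le K$ be $x$-definable. By indiscernibility, an entry $\lambda(x_{ii'},y_{jj'})$ belongs to $X$ if and only if $c_{ii'}$ does. Hence Claim \ref{c:basic}(1) gives, for $x$-definable $X$ and $Y$,
\begin{equation}\label{e:index}
X\ale Y\ \mbox{ and }\ c_{ii'}\in X\quad\Longrightarrow\quad c_{ii'}\in Y.\tag{$*$}
\end{equation}
Say that an interval $I$ is \emph{inside} $X$ if all entries over $I\times\Q$ lie in $X$, and \emph{outside} $X$ if none does. By indiscernibility, every gap of a support of $X$ is inside or outside $X$. Call $X$ \emph{mixed} if some interval is inside and some interval is outside $X$. We use the same words for $y$-definable subgroups, with $\Q\times J$ in place of $I\times\Q$.

\begin{claim}\label{c:mixed}
There cannot be both a mixed $x$-definable and a mixed $y$-definable subgroup.
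\end{claim}
\begin{proof}[Proof of Claim]
Suppose $I$ is inside and $I'$ is outside the $x$-definable group $X$, while $J$ is inside and $J'$ is outside the $y$-definable group $Y$. The entries over $I\times J'$ lie in $X\setminus Y$, so $Y\ale X$ by Claim \ref{c:basic}(2). But the entries over $I'\times J$ lie in $Y\setminus X$, contrary to Claim \ref{c:basic}(1).
\end{proof}

Exchanging $G$ and $H$ if necessary, we may assume that no $x$-definable subgroup of $K$ is mixed. So for such a subgroup either every gap of every support is inside it, and we call it \emph{large}, or every gap of every support is outside it, and we call it \emph{small}. Clearly $K$ is large and $\{0\}$ is small. By \eqref{e:index}, if $X\ale Y$ and $X$ is large then so is $Y$. In particular, finite $x$-definable subgroups are small.

\begin{claim}\label{c:prime}
The intersection of two large subgroups is large, and the sum of two small subgroups is small.
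\end{claim}
\begin{proof}[Proof of Claim]
Let $I$ be a gap of a common support of $X$ and $Y$. If both are large, then $I$ is inside $X\cap Y$. If $Y$ is small and $X+Y$ is large, then $Y\ale X$ by Claim \ref{c:basic}(2) applied to $I\times\Q$. Thus $X+Y\ale X$, and $X$ is large.
\end{proof}

We shall need to move one parameter at a time. Given a finite $F\subset\Q$ and $i\in F$, choose a bounded interval $U$ with $U\cap F=\{i\}$. For $X$ with support $F$ and $s\in U$, let $X_s$ be obtained by replacing $x_i$ with $x_s$ in the definition of $X$. If $X\le K$, then $X_s$ is large if and only if $X$ is, as one sees by testing on an interval to the right of $F\cup U$.

\begin{claim}\label{c:all}
A small subgroup contains no entry, and a large subgroup contains all entries.
\end{claim}
\begin{proof}[Proof of Claim]
Suppose $X$ is $x$-definable and $c_{ki}\in X$ for some $k\ne i$. Choose a support $F$ containing $k$ and $i$, and move $i$ in $U$ as above. Then $c_{ks}\in X_s$ for all $s\in U$. By Lemma \ref{l:chain}(1) there are a finite $E\subset U$ and $s\in U\setminus E$ with
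$$X_s\ale Y:=\sum_{t\in E}X_t.$$
By indiscernibility this holds for all $s$ in some interval $I\subseteq U$. So \eqref{e:index} gives $c_{ks}\in Y$ for all $s\in I$, whence $c_{ss'}=c_{ks'}-c_{ks}\in Y$ for all $s,s'\in I$. Thus $Y$ is large. By Claim \ref{c:prime} some $X_t$ is large, and therefore so is $X$.

Now suppose $X$ is large with support $F$, and move any $i\in F$. By Lemma \ref{l:chain}(2) there are a finite $E\subset U$ and $s\in U\setminus E$ with
$$Z:=\bigcap_{t\in E}X_t\ale X_s.$$
The group $Z$ is large, and $s$ lies in a gap of its support $(F\setminus\{i\})\cup E$. So for all $s'$ close to $s$, on either side, $c_{ss'}$ lies in $Z$, and hence in $X_s$ by \eqref{e:index}. By indiscernibility, $c_{ii'}\in X$ for all $i'$ in the two gaps of $F$ adjacent to $i$. Now $c_{kk'}\in X$ is an equivalence relation on $\Q$. Each gap of $F$ lies in one class, and each point of $F$ is equivalent to the points of both adjacent gaps. So there is only one class.
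\end{proof}

By a \emph{difference} we mean an element $x_{ii'}$ with $i\ne i'$; two differences are \emph{disjoint} if they have no index in common. Let $m$ be minimal such that there are pairwise disjoint differences $a_0,\dots,a_m$ and an $x$-definable subgroup $B\le H$ containing $b$ for which
$$\lambda_{a_0}[B\cap\ann(a_1)\cap\dots\cap\ann(a_m)]\quad\mbox{is small.}$$
Such an $m$ exists. Indeed, take $\bdn(H)+1$ pairwise disjoint differences $a_\ell$, and let $B$ be the intersection of the domains of the $\lambda_{a_\ell}$. The groups $B\cap\ann(a_\ell)$ are normal in $B$, so by Lemma \ref{l:chain}(2) the displayed image is finite after renumbering. Moreover $m\ge1$ by Claim \ref{c:all}, since $\lambda_{a_0}[B]$ contains the entry $\lambda(a_0,b)$.

Fix $a_0,\dots,a_m$ and $B$ for the minimal $m$, and put $N=\bigcap_{\ell=2}^m\ann(a_\ell)$, with $N=H$ if $m=1$. By minimality, for every difference $a$ disjoint from $a_2,\dots,a_m$ and every $x$-definable $B'\le H$ containing $b$,
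\begin{equation}\label{e:min}
\lambda_a[B'\cap N]\quad\mbox{is large.}\tag{$\dagger$}
\end{equation}

Write $a_0=x_{ki}$. Let $F$ be a support of $B$ containing the indices of $a_0,\dots,a_m$, and move $i$ in an interval $U$; this affects neither $a_1$ nor $N$. For $s\in U$ consider the subgroup
$$R_s=\{(\lambda(a_1,h),\lambda(x_{ks},h)):h\in B_s\cap N\mbox{ and both values are defined}\}$$
of $K\times K$, viewed as a binary relation. We write $R_s[X]$ and $R_s^{-1}[X]$ for the image and preimage of a subgroup $X$, and $R_s^n$ for the $n$-fold composition, which is again a subgroup. The group $R_i[0]$ is small by the choice of $a_0,\dots,a_m$ and $B$, so every $R_s[0]$ is small. By $\omega$-categoricity the powers of $R_i$ form a finite semigroup, so one of them is idempotent. By indiscernibility there is therefore a single $n\ge1$ with
$$R_s^n=R_s^{2n}\qquad\mbox{for all }s\in U.$$

Choose $E\subset U$ of size $n+1$, and put $C=\{x_t:t\in F\cup E\}$. The groups $H$ and $K$ have only finitely many $C$-definable subgroups. By Claim \ref{c:prime}, among those of $K$ there is a smallest large one $P$ and a largest small one $Q$. Thus every $C$-definable subgroup of $K$ either contains $P$ or is contained in $Q$, but not both. Let $B'$ be the smallest $C$-definable subgroup of $H$ containing $b$, and put $V=B'\cap N$. For $s\in E$ we have $b\in B_s$, so $V\le B_s\cap N$.

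\begin{claim}\label{c:PQ}
Let $s,s'\in E$ be distinct.
\begin{enumerate}
\item If $a$ is one of $a_1$, $x_{ks}$ and $x_{ss'}$, then $\lambda_a$ is defined on $V$, and $\lambda_a[V]=P$.
\item $R_s[Q]\le Q$.
\end{enumerate}
\end{claim}
\begin{proof}[Proof of Claim]
(1) The $C$-definable group $\lambda_a^{-1}[P]$ contains $b$ by Claim \ref{c:all}, so it contains $V$. On the other hand $\lambda_a[V]$ is large by \eqref{e:min}, so it contains $P$.

(2) By (1), both $R_s[P]$ and $R_s^{-1}[P]$ contain $P$. So $R_s$ and $R_s^{-1}$ send large $C$-definable groups to large groups. Since $R_s[R_s^{-1}[0]]=R_s[0]$ is small, $R_s^{-1}[0]$ is small. Then
$$R_s^{-1}[R_s[Q]]\le Q+R_s^{-1}[0]=Q,$$
so $R_s[Q]$ is small as well.
\end{proof}

The group $S=(P+Q)/Q$ is non-trivial and has no proper non-trivial $C$-definable subgroup. Hence each non-zero $C$-definable endomorphism of $S$ is bijective. There are only finitely many $C$-definable endomorphisms of $S$, so they form a finite division ring, which is a field by Wedderburn's theorem. By Claim \ref{c:PQ}, for $s\in E$ the rule
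$$\tau_s(\lambda(a_1,h)+Q)=\lambda(x_{ks},h)+Q\qquad(h\in V)$$
gives a well-defined non-zero element $\tau_s$ of this field. For $s\ne s'$ the image of $\tau_{s'}-\tau_s$ is $(\lambda_{x_{ss'}}[V]+Q)/Q=S$, so the $\tau_s$ are pairwise distinct.

Finally, let $s\in E$ and $z_0\in P$. By Claim \ref{c:PQ}(1) there are $z_1,z_2,\ldots\in P$ with $(z_\ell,z_{\ell+1})\in R_s$ and $\tau_s(z_\ell+Q)=z_{\ell+1}+Q$ for all $\ell$. Both $(z_0,z_n)$ and $(z_0,z_{2n})$ lie in $R_s^n=R_s^{2n}$, so $z_{2n}-z_n\in R_s^n[0]\le Q$ by Claim \ref{c:PQ}(2). Hence $\tau_s^{2n}=\tau_s^n$, that is, $\tau_s^n=1$. We have found $n+1$ distinct $n$-th roots of unity in a field, a contradiction.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
By Theorem \ref{t:nogrid} and Lemma \ref{l:grid}, the groups $\tilde G$ and $\tilde H$ witness that $\lambda$ is virtually almost trivial. Suppose $G$ and $H$ are connected, that is, without proper definable subgroups of finite index. Then $\tilde G=G$, so $\ann(g)=H$ for all $g\in G$, and $\lambda$ is identically zero.
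\end{proof}

\section{Groups and rings}\label{s:groups}
Rings are associative, but need not have an identity.

\begin{theorem}[Dobrowolski--Wagner]\label{t:rings}
If a ring $R$ is $\omega$-categorical and has finite burden, then it is virtually finite-by-null.
\end{theorem}
\begin{proof}
Apply Theorem \ref{t:nogrid} and Lemma \ref{l:grid} to multiplication. The ideal $R_0$ of all $r$ with $rR$ and $Rr$ finite has finite index, and the products of two elements of $R_0$ generate a finite additive group. This is an ideal of $R_0$ with null quotient.
\end{proof}

For groups we need the following published results, all of which are also used in \cite{DW}.

\begin{fact}\label{f:groups}\leavevmode
\begin{enumerate}
\item \textup{(Wilson \cite{Wi})} An infinite countable $\omega$-categorical characteristically simple group is elementary abelian, or a perfect $p$-group, or a Boolean power. Here a Boolean power is the group of continuous functions from Cantor space to a finite non-abelian simple group, or its subgroup of functions that are trivial at a given point.
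\item \textup{(Archer and Macpherson \cite[Theorem 1.2]{AM})} A countable soluble $\omega$-categorical group is virtually nilpotent or interprets the atomless Boolean algebra.
\item \textup{(Neumann \cite[Theorem 3.1]{Ne})} A group whose conjugacy classes have bounded finite size has finite derived subgroup.
\item \textup{(Chernikov \cite[Theorem 2.5]{Ch})} A Cartesian product of finitely many definable sets of finite burden has finite burden.
\end{enumerate}
\end{fact}

From now on groups are considered in the pure group language. A definable section of an $\omega$-categorical group is then finite or $\omega$-categorical, and of no greater burden. The next proof is a shortened form of the corresponding argument in \cite{DW}; the reduction to characteristically simple groups comes from \cite{KLS}.

\begin{proposition}\label{p:soluble}
An $\omega$-categorical group $G$ of finite burden has a definable soluble subgroup of finite index.
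\end{proposition}
\begin{proof}
We use induction on $\bdn(G)$. Take a maximal chain of $\emptyset$-definable subgroups of $G$; it is finite, and its terms are normal. It suffices to show that its infinite factors are abelian, for then the intersection of the centralisers of the finite factors is as required.

Suppose $L$ is an infinite non-abelian factor. It has no proper non-trivial $\emptyset$-definable subgroup, so its countable model is characteristically simple. In a Boolean power, the functions supported on a given non-empty clopen set (avoiding the distinguished point, if any) form an infinite normal subgroup. This is the normal closure of one element, hence definable. Disjoint clopen sets thus give arbitrarily long direct products of such subgroups, which Lemma \ref{l:chain}(1) forbids. So $L$ is a perfect $p$-group by Fact \ref{f:groups}(1). It follows that $L$ has no non-trivial finite quotient, and therefore centralises each of its finite normal sections. As $Z(L)=1$, every finite normal subgroup of $L$ is trivial.

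\begin{clm}
Every definable abelian normal subgroup of $L$ is trivial.
\end{clm}
\begin{proof}[Proof of Claim]
Let $A$ and $B$ be two such subgroups. Commutation $A\times B\to A\cap B$ is bilinear, so Theorem \ref{t:nogrid} and Lemma \ref{l:grid} give subgroups $\tilde A\le A$ and $\tilde B\le B$ of finite index with $[\tilde A,\tilde B]$ finite. By their definition they are normal in $L$. Hence $[\tilde A,\tilde B]=1$, $[A,L]\le\tilde A$ and $[B,L]\le\tilde B$. So the groups $[A,L]$, as $A$ varies, generate an abelian group. It is invariant, hence $\emptyset$-definable, hence trivial. Thus $A\le Z(L)=1$.
\end{proof}

For $z\in L\setminus\{1\}$ let $N_z=[z,L]$, a non-trivial normal subgroup definable over $z$. Then $z\notin N_z$. Otherwise $z\in[z,F]$ for some finite subgroup $F$ containing $z$, and $z$ lies in every term of the lower central series of the finite $p$-group $F$.

Suppose $N_z\ale C_L(z)$. Then the normal subgroup $\{g\in L:N_z\ale C_L(g)\}$ contains $z$, and therefore contains $N_z$. So the conjugacy classes of the group $N_z$ are finite, and of bounded size by $\omega$-categoricity. By Fact \ref{f:groups}(3) its derived subgroup is finite, hence trivial, contradicting the Claim.

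By Lemma \ref{l:drop} and induction, the $p$-group $C_L(z)N_z/N_z$ is therefore virtually soluble, and so soluble. By $\omega$-categoricity its derived length has a bound $k$ independent of $z$. As $L$ is perfect and locally finite, it has a finite subgroup $F$ with $F^{(k)}\ne1$. Choose $z\ne1$ in $F^{(k)}\cap Z(F)$. Then $z\in C_L(z)^{(k)}\le N_z$, a contradiction.
\end{proof}

\begin{theorem}[Dobrowolski--Wagner]\label{t:groups}
If a group $G$ is $\omega$-categorical and has finite burden, then it is virtually finite-by-abelian.
\end{theorem}
\begin{proof}
By Proposition \ref{p:soluble} we may assume that $G$ is soluble. A Boolean ring interpretable in $G$ has finite burden by Fact \ref{f:groups}(4), so it is finite by Theorem \ref{t:rings} and the identity $r^2=r$. By Fact \ref{f:groups}(2), the countable model of the theory of $G$ is virtually nilpotent. Its Fitting subgroup is then nilpotent, of finite index and characteristic, hence definable. So we may assume that $G$ is nilpotent.

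Let $\tilde Z(G)$ be the definable subgroup of elements whose centraliser has finite index. We show by induction on the nilpotency class that $\tilde Z(G)$ has finite index in $G$. This is clear if $G$ is abelian. Otherwise the preimage $G_0$ of $\tilde Z(G/Z(G))$ has finite index by induction. For $g,h\in G_0$ put $\lambda(g,h)=[g,h]$ whenever this commutator is central in $G$. This is a bilinear quasi-form $G_0\times G_0\to Z(G)$, with $\ann(g)=C_{G_0}(g)$. By Theorem \ref{t:nogrid} and Lemma \ref{l:grid}, the group $\tilde Z(G_0)\le\tilde Z(G)$ has finite index, as required.

Finally, the conjugacy classes of $\tilde Z(G)$ have bounded size by $\omega$-categoricity, so its derived subgroup is finite by Fact \ref{f:groups}(3).
\end{proof}

\section{Concluding remarks}\label{s:remarks}

\begin{remark}
The proof of the Main Theorem uses only two properties of burden: it does not increase on passing to definable sections, and it satisfies Lemma \ref{l:drop}. Any rank on definable groups with values in $\omega$ and with these properties will do. The dimension of a finite-dimensional theory in the sense of \cite{In} is an example, as factoring out an infinite normal subgroup lowers it. So the same proof gives Invitti's theorem on bilinear quasi-forms.
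\end{remark}

\begin{remark}
The burden of $G$ or $H$ enters the proof of Theorem \ref{t:nogrid} only once, to show that $m$ exists. In an NTP$_2$ theory, among sufficiently many uniformly definable subgroups of a definable abelian group there is always one that contains the intersection of the others up to finite index \cite[Corollary 2.3]{CKS}. Applied to the groups $\ann(a_\ell)$, this serves equally well. Hence in an $\omega$-categorical NTP$_2$ theory the Main Theorem needs finite burden only for $K$.
\end{remark}

Dobrowolski and Wagner ask whether their results extend to strong theories. Our argument uses the finite burden of $K$ both in the choice of a minimal counterexample and in Claim \ref{c:all}, and it does not answer this question.

\end{document}
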